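# Optimal Coordination from Local Information in the Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minority game in which agents sit on a graph and each one learns only whether she was in the minority of her own neighborhood. Simulations by Burgos, Ceva and Perazzo showed that local information lowers the fluctuations $\sigma^2/N$ from about $1/8$ to about $1/16$. We prove that it can lower them to the absolute minimum $1/(4N)$. Their annealed evolutionary rule does so asymptotically on an explicit family of regular graphs, and there it outperforms the same rule with global information by a factor of order $N$. A second rule, using the same feedback, approaches the minimum on every connected regular graph. We also find the best value that any local rule can reach in $T$ rounds. It is of order $T^{-d}+1/N$ on the ring ($d=1$) and on $d$-dimensional tori, and it decays exponentially down to order $1/N$ on random graphs.

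## INTRODUCTION

A population can share a resource well although none of its members knows the state of the whole. In the same way, a crystal orders through forces that reach only a few neighbors. In both settings one would like to know how much order local information can produce, and how fast.

These questions are hardest in the presence of *frustration*, when not everybody can be satisfied. The minority game [1] is a standard example: $N$ agents choose between two options, and the smaller group wins. In its evolutionary version (EMG) [2], unsuccessful agents change their mixed strategies at random. The population then splits into two parties, and the variance $\sigma^2$ of their sizes measures the remaining waste.

Burgos, Ceva and Perazzo [3] placed the agents on a ring, a torus or a random graph, and let each compete only within her neighborhood. In this Local Evolutionary Minority Game (LEMG), with periodic annealing, they found numerically $\sigma^2/N\simeq1/16$, against $1/8$ for the EMG. Both values are of order $N$ times the ideal value $1/(4N)$.

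The present paper closes this gap in two ways. First we keep the rule of [3] and choose the graph, and prove that the ideal value is attained asymptotically (Theorems 1 and 2). Then we keep the graphs and the feedback of [3] and choose the rule. The ideal value is again attained, at a rate that we show to be optimal (Theorems 3–5).

The closest previous works are [3] and its sequel [4], which also reports the value $1/16$. Other local minority games have been studied by simulation, and recently by replica methods [5]. Bounded or nearly bounded $\sigma^2$ is known for stochastic and learning rules [6], but these rely on the *global* outcome of each round. Equal splitting of a network is also known when neighbors can read each other's states [7]. We know of no earlier proof that local wins and losses suffice for the optimum, or of the optimal rates.

## I. The rules of the local game

An odd number $N$ of agents occupy a connected regular graph of diameter $D$. The neighborhood $\mathcal N_i$ consists of agent $i$ and her neighbors, and has odd size $n\ge3$. The global game is the case $n=N$. We write $\mathcal B(i,r)$ for the ball of radius $r$ about $i$.

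In each round every agent plays $s_i=\pm1$, and wins if she is in the minority of $\mathcal N_i$. The field $\phi_i=\sum_{j\in\mathcal N_i\setminus\{i\}}s_j$ is even, so

$$i\text{ loses}\iff s_i\phi_i\ge0. \tag{1}$$

With $M=\sum_is_i$, the energy of [3] is

$$\mathcal E=\frac{\sigma^2}{N}=\frac{\langle M^2\rangle}{4N}\ge\frac1{4N}. \tag{2}$$

The inequality holds because $M$ is odd.

In the *annealed LEMG*, agent $i$ plays $+1$ with probability $p_i$. Her account gains a point for a win and loses one for a loss. When it becomes negative it is reset to zero and she *mutates*: $p_i$ receives a uniform increment in $[-\Delta,\Delta]$, with reflection at 0 and 1. We assume $0<\Delta\le1/2$. Time is divided into *periods* of $\tau$ rounds, and all accounts are set to zero at the start of each period. Reference [3] used $\Delta=0.1$, $\tau=500$ and 800 periods. Here the annealing continues indefinitely.

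More generally, a *local rule* is any prescription, the same for all agents, that determines an agent's next action from her private random numbers and her own record of wins and losses. Agents have no names, no shared randomness and no other means of communication. The LEMG with independent uniform initial $p_i$ is a local rule. Let $\mathcal E^*(T)$ be the infimum of $\mathcal E$ in round $T+1$ over all local rules, including rules tailored to the graph and to $T$.

A simple example shows what this feedback can carry. On a ring with $n=3$, suppose that agents $i-1$ and $i$ play opposite actions. The majority of $\mathcal N_i$ is then $s_{i+1}$, so $i$ can deduce that action from her payoff. Our second rule creates such ties systematically.

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$ or on time.

## II. RESULTS

### Self-segregation

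We begin with two limits on the annealed LEMG. Let $\overline{\mathcal E}(t)$ be the mean of $\mathcal E$ over the first $t$ rounds.

**Theorem 1.** *Let the initial $p_i$ be independent and uniform. For all $t\ge1$,*

$$\overline{\mathcal E}(t)\ge\frac{\Delta}{8\tau}\ \text{ in the global game},\qquad \overline{\mathcal E}(t)\ge\frac{\Delta^2}{4\tau(1+\ln t)}\ \text{ on every graph}.$$

*Proof.* Put $\epsilon_i=\min(p_i,1-p_i)$. Given the past, the actions are independent, so

$$\sigma^2\ge\sum_i\langle p_i(1-p_i)\rangle\ge\tfrac12\sum_i\langle\epsilon_i\rangle .$$

A newly drawn $\epsilon_i$, initial or mutated, has conditional density at most $1/\Delta$, and hence mean at least $\Delta/2$. Let $\nu_i$ be the expected number of values that agent $i$ uses in the first $t$ rounds. Counting only the first round of each value gives $\overline{\mathcal E}(t)\ge\Delta\sum_i\nu_i/(4Nt)$.

Whoever loses the first round of a period mutates. In the global game more than half of the agents do so, and therefore $\sum_i\nu_i\ge Nt/(2\tau)$.

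On any graph, at least one of an agent's two actions loses, by (1). She therefore mutates in the first round of each period with probability at least $\epsilon_i$. The expected number of rounds, among the first $t$, for which a new value is used is thus at most

$$\tau\sum_{j=0}^{t-1}\langle(1-\epsilon_i)^j\rangle\le\frac\tau\Delta(1+\ln t).$$

The values together cover $t$ rounds, so $\nu_i\ge\Delta t/[\tau(1+\ln t)]$. ∎

We now define the graphs on which the same rule becomes optimal. Fix $b\ge1$ and let $m$ be large and even. Take $b$ disjoint *blocks*, each a complete bipartite graph with $m$ agents on either side. Remove $m/2$ pairwise disjoint edges in all, at least one from each block, and join their $m$ endpoints to a new agent $z$.

The resulting graph $G_{m,b}$ is connected and regular, with $n=m+1$ and $N=2bm+1$. Its size parameter $S=n/N$ tends to $1/(2b)$, which can be as small as desired.

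**Theorem 2.** *Fix $b$, $\Delta$ and $\tau$. There is a constant $C$ such that, for all large even $m$, every initial condition and every round $t\ge e^{CN}$, the annealed LEMG on $G_{m,b}$ satisfies*

$$\frac14\le\sigma^2(t)\le\frac14+C\left(\frac N{\ln t}+\frac1{\ln N}\right).$$

In the long run, therefore, $\mathcal E=(1+o(1))/(4N)$, while in the global game the mean energy stays above a constant. The second bound of Theorem 1 shows that on no graph can the time average of $\sigma^2$ become bounded in less than exponential time.

The proof compares two time scales. An ordered state is found in time $e^{O(N)}$ and then lasts for time $e^{cN\ln N}$.

We use one property of mutations. The new value has density at least $1/(2\Delta)$ on $[p-\Delta,p+\Delta]\cap[0,1]$. By walking to $[\Delta/4,\Delta/2]$, waiting there and making a last jump, we obtain an integer $J=J(\Delta)$ with the following property.

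> (★) From any $p$, for any $j\ge J$ and any interval $Z\subset[0,\Delta/2]$, with probability at least $c^j|Z|$ a sequence of $j$ mutations ends in $Z$ and has all its intermediate values in $[\Delta/4,1-\Delta/4]$. The same holds with $p$ replaced by $1-p$.

Consider first a single *guided* agent, for whom one fixed action always wins and the other always loses. Her *error* is her probability of playing the losing action. Let $\epsilon_k$ be her error at the start of period $k=0,1,\dots$. Call a period *disturbed* if she loses at least once in it, and let $u_k$ be the probability that period $k$ is disturbed.

This process resembles the marginal case of Bouchaud's trap model, and we treat it by the last-exit argument of renewal theory [8].

**Lemma.** *For every initial error $\epsilon_0$ and every $k$,*

$$u_k\le\frac C{\ln(1+1/\epsilon_0)}\qquad\text{and}\qquad u_k\le\frac C{\ln(k+2)}. \tag{3}$$

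*Proof.* A period started with error $\epsilon$ is disturbed with probability $q(\epsilon)=1-(1-\epsilon)^\tau\le\tau\epsilon$. An undisturbed period leaves the error unchanged. By (★), starting from error $\epsilon$,

$$\Pr(\text{she loses every round of the next }J\text{ periods and ends with error in }Z)\ge c\,\epsilon\,|Z|. \tag{4}$$

Fix $K$. For $k\le K$, consider the event that she loses every round of periods $k,\dots,k+J-1$ and that the next $K-k$ periods are undisturbed. These events are disjoint, since each determines the last disturbed period before $K+J$. By (4), the $k$-th has probability at least

$$c\langle\epsilon_k\rangle\int_0^{\Delta/2}(1-y)^{\tau(K-k)}dy\ge\frac{c\,u_k}{K-k+1}.$$

Hence $\sum_{k\le K}u_k/(K-k+1)\le C$. Summing over $K=k_0,\dots,k_0+2H-1$ gives, for any initial distribution,

$$\sum_{k=k_0}^{k_0+H-1}u_k\le\frac{CH}{\ln(H+1)}. \tag{5}$$

Now let $q=q(\epsilon_0)$. If $q=0$ then $u_k=0$. Otherwise the index of the first disturbed period is geometric, and the law of the error at the end of that period does not depend on the index. If $u'_k$ denotes the sequence started from that law, then

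$$u_k=q(1-q)^k+\sum_{j<k}q(1-q)^ju'_{k-j-1}.$$

Split the sum into blocks of length $H=\lceil1/q\rceil$. In the $l$-th block $(1-q)^j\le e^{-l}$, so (5) gives $u_k\le C/\ln(1+1/q)$. Since $q\le\tau\epsilon_0$, the first bound follows.

For the second, let $k$ be large and put $\theta=k^{-1/4}$. While the error exceeds $\theta$, (4) brings it into $[0,\theta]$ within $J$ periods with probability at least $c\theta^2$. The probability that this has not happened by period $k$ is at most $e^{-c\sqrt k}$. Applying the first bound from the moment it happens gives $u_k\le e^{-c\sqrt k}+C/\ln(1/\theta)$. ∎

*Proof of Theorem 2.* Call an action profile $x$ *split* if, in every block, the two sides are unanimous and opposite. Such a profile has $|M|=1$. Call the state at the start of a period *trapped* if, for some split $x$, every agent other than $z$ deviates from $x$ with probability at most $2\eta$. The constant $\eta\le\Delta/4$ is chosen in the first step.

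*Step 1: a trapped state lasts long.* Suppose that in some round $Y<m/4$ agents other than $z$ deviate from $x$. Then every $i\ne z$ has

$$x_i\phi_i\le-(m-2)+2Y<0,$$

so she wins exactly when she plays $x_i$. From a trapped state we can therefore couple these agents with $N-1$ independent guided agents, until the first round with at least $m/4$ deviations.

If $u\le1$ bounds each guided agent's $u_k$, such a round occurs in period $k$ with probability at most $2^Nu^{m/4}$. Here $m/4\ge N/(12b)$. By the first bound in (3), we can choose $\eta$ so that $u\le(2e)^{-12b}$ for all $k$. The probability is then at most $e^{-N}$. For $k\ge e^{N/2}$ the second bound gives $u\le C/N$, and the probability is at most $N^{-N/(13b)}$ for large $N$.

Summing over $k$, the coupling holds through period

$$H_0=\lfloor N^{N/(14b)}\rfloor$$

except with probability at most $2e^{-N/2}$.

*Step 2: from any state, a trapped state is reached in $2J+3$ periods with probability at least $e^{-C_1N}$.*

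Call an agent *loose* if $p_i\in[\eta,1-\eta]$. Call a profile *allowed* if every agent who is not loose plays her likelier action. To *hold* an allowed profile for a period means that everybody plays it in every round and every mutation lands in $[\eta,1-\eta]$.

Each prescribed action has probability at least $\eta$ and each prescribed mutation at least $1/2$. Holding therefore has probability at least $c^N$. It makes every loser loose and keeps loose agents loose.

We treat all blocks simultaneously, and $z$ keeps the same action throughout. Let $A,B$ be the sides of a block, and $M_A,M_B$ the sums of their actions. Every $i\in A$ has $|\phi_i-M_B|\le2$. The agents of $A$ not joined to $z$, who number at least $m/2$, have $\phi_i=M_B$. The same holds with the sides exchanged.

First hold the profile of likelier actions. There are two cases.

- If $M_B\ne0$, say $M_B\ge2$, every agent of $A$ who plays $+1$ becomes loose. We may then set all of $A$ to $-1$.
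- If $M_B=0$, the agents of $A$ not joined to $z$ become loose. We give them all the sign of the sum over the rest of $A$, or either sign if that sum vanishes.

In both cases we have an allowed profile with $|M_A|\ge2$, say $M_A\le-2$. Holding it for a second period allows us to set all of $B$ to $+1$. Holding the new profile for a third period allows us to set all of $A$ to $-1$. A split profile $x$ is now allowed.

Let $U$ be the set of loose agents other than $z$. Let $x^\pm$ equal $\pm1$ on $U$ and $x$ elsewhere. Every $i\in U$ loses under at least one of these two profiles. Indeed, if she wins under $x^+$, then $\phi_i(x^-)\le\phi_i(x^+)<0$, and she loses under $x^-$.

Prescribe $x^+$ for $J$ periods and then $x^-$ for $J$ periods. This fixes all mutation times, and each agent of $U$ mutates $J\tau$ or $2J\tau$ times. We prescribe the mutations as follows.

- By (★), each agent of $U$ is kept loose and brought to a probability of deviating from $x$ in $[\eta,2\eta]$.
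- Every other agent $i\neq z$ starts with deviation probability below $\eta$. Each of her mutations is made to land in $[\eta,2\eta]$.
- Each mutation of $z$ is made to land in $[\eta,1-\eta]$.

These prescriptions cost a constant factor per agent and end in a trapped state.

*Step 3: conclusion.* Let round $t\ge e^{(C_1+1)N}$ lie in period $k$, and put $H=\min(k,H_0)$. For large $N$ we have $He^{-C_1N}\ge ce^N$. Repeating Step 2, a trapped state occurs between periods $k-H$ and $k-H/2$, except with probability at most $e^{-N}$. Apply Step 1 from the first such state.

In round $t$ the guided agents deviate independently. By (3), the number $Y$ who deviate has conditional mean $\lambda\le CN/\ln H\le C$. While the coupling holds, $|M|\le1+2Y$, and $(1+2Y)^2$ has conditional mean at most $1+8\lambda+4\lambda^2$. Therefore

$$\langle M^2\rangle\le1+\frac{CN}{\ln H}+3N^2e^{-N/2}.$$

Since $\ln H\ge c\min(\ln t,N\ln N)$, the theorem follows. ∎

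### The Optimization Problem

The graphs $G_{m,b}$ have a balanced partition built into them. On a general graph the agents must construct one, and their wins and losses are enough for this.

**Theorem 3.** *For every odd $n\ge3$, every $\beta\in(0,1]$ and every integer $r\ge1$, there is a local rule, depending only on these parameters, with the following properties. All actions are constant after at most $13n^9r$ rounds. From then on, on every connected graph with neighborhoods of size $n$ and diameter $D\le r$,*

$$\sigma^2\le\tfrac14\left(e^\beta+2Ne^{-\beta r}\right). \tag{6}$$

Taking $\beta=r^{-1/2}$ shows that $\mathcal E^*(T)\to1/(4N)$ as $T\to\infty$, for every topology and every neighborhood size. For fixed $n$, any fixed relative accuracy is reached in $O(D+\ln N)$ rounds.

The rule divides the agents into pairs that play opposite actions. It adapts several ideas from distributed computing: cancellation of tokens [7], distance-two coloring and the spreading of a maximum by short signals [9], and clustering by geometric random variables [10]. These require communication, which here has to be extracted from the game itself.

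*Proof.* Each agent carries one of $Q=n^3$ colors. Call agent $i$ *clear* if the $n$ colors in $\mathcal N_i$ are distinct.

*Broadcasts.* Suppose that each agent $j$ wishes to announce a sign $y_j$. For each color $a$ and each $l=0,\dots,Q-1$, two rounds are played:

- agents with colors $a+1,\dots,a+l\pmod Q$ play $+1$ twice;
- an agent $j$ of color $a$ plays $y_j$ and then $-y_j$;
- all other agents play $-1$ twice.

Agent $i$ knows the majority of $\mathcal N_i$ from her action and her payoff. If it changes between the two rounds, she knows that color $a$ is present in $\mathcal N_i$.

Suppose that $i$ is clear and that $j\in\mathcal N_i$ has color $a$. As $l$ grows, the number of $+1$'s among the other $n-1$ members rises from 0 to $n-1$ in steps of at most one. For some $l$ these members are tied. The majority changes exactly for such $l$, and it is $y_j$ followed by $-y_j$.

Thus $i$ detects $n$ colors if and only if she is clear. In that case she reads every $y_j$ in her neighborhood, labeled by color. A broadcast takes $2Q^2$ rounds.

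*Stage 0: colors.* This stage has $3r+n$ steps, and initially nobody is settled. In each step, every unsettled agent draws a fresh uniform color. One broadcast tells each agent whether she is clear, and a second announces this. Agent $i$ *settles*, keeping her color for good, if all members of $\mathcal N_i$ are clear.

Two settled agents within distance two have different colors, because they shared a clear agent's neighborhood when the later one settled. An unsettled agent fails to settle only if one of at most $n\binom n2<Q/2$ pairs has equal colors. Each pair does so with conditional probability at most $1/Q$. She is therefore still unsettled at the end with probability at most $2^{-3r-n}$.

Everybody now keeps her last color. Call an edge *open* if both ends are clear. Both ends of an open edge know that it is open. With $Q$ broadcasts, one for each color of recipient, every agent can send a separate bit along each open edge without error. A given path of length at most $r$ fails to be open with probability at most

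$$(r+1)\,n\,2^{-3r-n}\le e^{-r}. \tag{7}$$

*Stage 1: ranks.* Each agent draws an exponential variable $\xi_i$ of mean one and takes the rank $g_i=\min(r,\lfloor\xi_i/\beta\rfloor)$. Starting from $v_i(0)=g_i$ and $f_i(0)=0$, she computes for $h=1,\dots,2r$

$$f_i(h)=\min\{f_i(h-1)+1,\ v_i(h-1)\},\qquad v_i(h)=\max\Big\{v_i(h-1),\ \max_{j:\ ij\text{ open}}f_j(h)\Big\}.$$

Each $f_j$ grows by 0 or 1, so one bit per step suffices. If $v_i$ increases at step $h$, agent $i$ *notes* a neighbor $j$, along an open edge, with $f_j(h)=v_i(h)$. This neighbor satisfies

$$v_j(h-1)\ge v_i(h). \tag{8}$$

If an open path of length $\rho$ joins $i$ to $j$, induction on $h$ gives $f_i(h)\ge\min(g_j,h-\rho)$. For $\rho\le r$ this implies $v_i(2r)\ge g_j$.

Call $i$ *informed* if $v_i(2r)\ge\max_{\mathcal B(i,r)}g$. Ranks are independent of colors, so (7) applies to a shortest path from $i$ to an agent of maximal rank in $\mathcal B(i,r)$. Each agent is therefore uninformed with probability at most $e^{-r}$.

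*Stage 2: pairing.* Every agent creates one token. For $h=2r,\dots,1$, each agent who holds a token and noted a neighbor at step $h$ passes the token to that neighbor. Every agent then removes her tokens in pairs until at most one remains, giving opposite signs to the two tokens of each pair. The $X$ tokens left at the end receive independent fair signs.

*Stage 3: return.* The moves are retraced for $h=1,\dots,2r$, carrying the sign of each token back to its creator. She plays that sign forever after.

In Stages 2 and 3, an edge carries at most one token in each direction per step. Tokens therefore need no names, and one bit suffices. The total duration is at most $4Q^2(3r+n)+12Q^3r\le13n^9r$.

*The energy.* Paired tokens cancel in $M$, so

$$\sigma^2=\langle X\rangle/4. \tag{9}$$

By (8), the value of $v$ never decreases along the backward path of a token. If the token of an informed agent $i$ survives, it thus ends at an agent $j$ with

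$$i\in\mathcal B(j,2r)\qquad\text{and}\qquad g_j\ge\max_{\mathcal B(i,r)}g. \tag{10}$$

Call $j$ a *leader* if (10) holds for some $i$. Each agent ends with at most one token, so

$$\langle X\rangle\le Ne^{-r}+\sum_j\Pr(j\text{ is a leader}). \tag{11}$$

For any nonempty set $W$ of agents,

$$\Pr\big(g_j\ge\max_Wg\big)\le\frac{e^\beta}{|W|}+e^{-\beta r}. \tag{12}$$

Indeed, $g_j=r$ has probability $e^{-\beta r}$. If $g_j<r$, the event requires $\xi_j>\xi_l-\beta$ for all $l\in W\setminus\{j\}$. Since $\Pr(\xi_j>y-\beta)\le e^\beta\Pr(\xi_j>y)$, this has at most $e^\beta$ times the probability that $\xi_j$ is the largest variable in $W\cup\{j\}$.

If $r\ge D$, every ball in (10) is the whole graph. Equations (9), (11) and (12) then give (6). ∎

### The Ring and the Torus

Let the agents occupy $\mathbb Z_L^d$, with $L$ odd and $N=L^d$. The neighborhoods are cubes of side $2w+1\le L$. The cases $d=1,2$ are the ring and the torus of [3].

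**Theorem 4.** *For all $T\ge1$, with $C$ depending only on $d$ and $w$,*

$$\frac14\max\left\{\frac1{(4wT+1)^d},\ \frac1N\right\}\le\mathcal E^*(T)\le C\left(\frac1{T^d}+\frac1N\right).$$

The lower bound is an effect of frustration. Within $T$ rounds the agents cannot tell their torus from a small one with an odd number of sites, on which exact balance is impossible. Comparisons of this kind go back to the theory of local graph coloring [11]. Here we apply one to the variance.

*Proof.* For the upper bound, use the rule of Theorem 3 with $\beta=1$ and $r=\lfloor T/(13n^9)\rfloor$. If $r=0$, coin tossing suffices. If $r\ge D$, (6) gives $4\mathcal E\le e/N+2e^{-r}$.

Otherwise $wr<L/2$, and $\mathcal B(j,2r)$ can be covered by $5^d$ cubes of side $wr$. If $i$ lies in such a cube $W$, then $W\subset\mathcal B(i,r)$. A leader $j$ thus has $g_j\ge\max_Wg$ for one of these cubes. Equations (9), (11) and (12) give

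$$4\mathcal E\le e^{-r}+5^d\left[e\,(wr)^{-d}+e^{-r}\right].$$

For the lower bound, fix any local rule. If $L<4wT+1$, (2) suffices, so suppose that $L\ge4wT+1$. By induction on the round, the action of $i$ in round $T+1$ is a function of the private random numbers in $\mathcal B(i,T)$. Up to translation, this function is the same for every $i$ and every $L$.

Actions at graph distance greater than $2T$ are therefore independent. For a closer pair, the two balls fit together in a cube of side $4wT+1$. Consequently

$$\mu=\langle s_i\rangle\qquad\text{and}\qquad\chi=\sum_j\operatorname{Cov}(s_i,s_j)$$

do not depend on $L$, and $4\mathcal E=\chi+N\mu^2$.

Now run the same rule on the torus of side $4wT+1$. It has an odd number $N_0=(4wT+1)^d\le N$ of sites, so (2) gives $\chi+N_0\mu^2\ge1/N_0$. Hence $\chi+N\mu^2\ge1/N_0$. ∎

### The Random Graph

On a random graph the balls grow exponentially, and coordination is correspondingly faster.

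**Theorem 5.** *Fix an odd $n\ge5$ and choose a uniformly random graph of degree $n-1$ on $N$ agents. With probability tending to one as $N\to\infty$ through odd values, for all $T\ge1$,*

$$c\left(e^{-CT}+\frac1N\right)\le\mathcal E^*(T)\le C\left(e^{-cT}+\frac1N\right).$$

*Proof.* We use two standard properties, which hold with probability tending to one [12].

(a) Every set $U$ with $|U|\le N/2$ has at least $c|U|$ outgoing edges. Balls therefore grow geometrically until they contain more than half the graph. It follows that $D\le C\ln N$, and that $|\mathcal B(i,r)|\ge e^{\alpha r}$ for all $r\le D$, with a constant $\alpha\in(0,1]$.

(b) For a small constant $\gamma>0$, at most $N^{1/4}$ agents have a cycle in their ball of radius $\gamma\ln N$. This follows from Markov's inequality. In the pairing model a ball of radius $R$ contains a cycle with probability at most $Cn^{2R+2}/N$, and conditioning on a simple graph costs only a constant factor.

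For the upper bound, choose $\beta$ and $r$ as in Theorem 4. Only the case $1\le r<D$ needs a new argument. Put $l=\lfloor\alpha r/2\rfloor$. By (10), a surviving token was created by an uninformed agent, or was created by an agent $i$ with no rank $\ge l$ in $\mathcal B(i,r)$, or ends at an agent of rank $\ge l$. Hence

$$4\mathcal E\le e^{-r}+\exp(-e^{\alpha r-l})+e^{-l}\le Ce^{-\alpha r/2}.$$

For the lower bound, fix a local rule. Define $\mu$ and $\chi$ as before, but on the infinite tree of degree $n-1$.

Erdős and Sachs [13] showed that there are graphs of this degree with girth greater than $6T+1$ and at most $e^{CT}$ vertices. Take $n-1$ disjoint copies of one. Delete an edge from half of the copies, and join the $n-1$ endpoints to a new vertex. The result is regular, its girth is no smaller, and it has an odd number $N_0\le e^{CT}$ of vertices. All its balls of radius $3T$ are trees, so (2) gives

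$$\chi+N_0\mu^2\ge1/N_0. \tag{13}$$

Choose $\gamma'>0$ so small that $T\le\gamma'\ln N$ implies $3T\le\gamma\ln N$ and $\max(N_0,n^{2T})\le N^{1/4}$. For such $T$, by (b), all but $N^{1/4}$ agents of the random graph have the same mean and the same covariance sum as on the tree. Every covariance sum has modulus at most $n^{2T}$. Thus

$$\frac{\operatorname{Var}M}N\ge\chi-2N^{-1/2},\qquad|\langle M\rangle-N\mu|\le2N^{1/4}.$$

Together with (13), this gives for large $N$

$$4\mathcal E\ge\chi+\frac{N\mu^2}2-6N^{-1/2}\ge\frac1{2N_0}\ge\tfrac12e^{-CT}.$$

For $T>\gamma'\ln N$, (2) gives $4\mathcal E\ge1/N\ge e^{-T/\gamma'}$. Combining either bound with (2) proves the claim. ∎

## III. Conclusions

The factor of two found in [3] is far from the limit of local coordination. On suitable regular graphs the annealed evolutionary rule asymptotically reaches the ideal energy $1/(4N)$, whereas the same annealed rule with global information keeps a time-averaged variance at least proportional to $N$.

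With a different rule, the same single bit of feedback yields the ideal energy on every connected regular graph. For fixed neighborhood size, a bounded variance requires, and can be obtained in, a time of order $N$ on the ring, $\sqrt N$ on the square torus and $\ln N$ on a random graph. The time average of the annealed LEMG needs exponential time on every graph.

The two results have different scopes. Theorem 2 concerns the original agents, but on special graphs and at very long times. Theorems 3–5 cover the original topologies, but the agents have memory and follow a cooperative rule. That rule has large constants, and its energy is controlled only after the learning stages. The long-time energy of the unmodified LEMG on the ring, the torus and the random graph remains open.
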